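\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Cause}{\mathsf{Cause}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Until}{\,\mathrm{U}\,}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ende}{\hfill$\lhd$}

\begin{document}

\title[Checking global probability-raising causes]{A short proof of the coNP bound for global probability-raising causes in Markov decision processes}
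\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baier, Piribauer and Ziemek proved that global probability-raising causes in Markov decision processes can be checked in $\coNP$, and that two memory cells suffice for a scheduler refuting the probability-raising condition. This note gives a short, self-contained proof of both theorems for arbitrary finite Markov decision processes. The certificate for non-causality is a pair of memoryless deterministic schedulers that differ in at most one state. It is verified by evaluating a quadratic polynomial in one variable at no more than three points. The proof needs neither quadratic programming nor an analysis of end components.
\end{abstract}

\maketitle

\section{Introduction}

A model checker tells us how likely a system is to fail, but not which events bring the failure about. The probability-raising principle offers one way to single out such events: a cause precedes its effect and makes it more likely. Baier, Piribauer and Ziemek \cite{BPZ24} developed this principle for Markov decision processes (MDPs). They call a set of states $\Cause$ a \emph{global probability-raising (GPR) cause} for a set $\Eff$ of terminal states if, besides a minimality condition,
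\[
\Prb^{\sched}(\Diamond\Eff \mid \Diamond\Cause) \;>\; \Prb^{\sched}(\Diamond\Eff)
\]
holds under every scheduler $\sched$ that reaches $\Cause$ with positive probability. This requirement is not linear, and refuting it can take both memory and randomization. The two main theorems on it \cite[Section~4.2]{BPZ24} say that it can nevertheless be checked in $\coNP$ and that two memory cells suffice to refute it.

The proof in \cite{BPZ24} collapses the maximal end components and describes the refuting schedulers by a quadratic constraint system. This system contains a strict inequality, so Vavasis' $\NP$ bound for quadratic programming \cite{Vav90} does not apply directly. The authors instead study an extremal solution by means of the implicit function theorem. For the memory bound they then derandomize the choice of staying in an end component and lift the resulting scheduler back from the quotient.

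\subsection*{Contributions}
We reprove both theorems from two textbook facts, stated in Section~\ref{sec:prelim}. The guiding observation is that the GPR inequality becomes linear once the probability of the cause is fixed. Fixing this probability adds one equation to the flow equations of the MDP. A basic solution then has room for just one extra action, so it lies between two memoryless deterministic schedulers that differ in at most one state. What remains is a quadratic polynomial on $[0,1]$.

The strict inequality causes no difficulty, because the probability of the cause is kept at a positive value. End components need no treatment, because we use discounted flows and let the discount vanish. As a by-product, the refuting scheduler randomizes in at most one state, between two actions, with rational probabilities of polynomial length.

\subsection*{Related work}
The conference paper \cite{BFPZ22} contains the memory bound and a polynomial-space algorithm, which \cite{BPZ24} improves to $\coNP$. The opposite question, whether \emph{some} scheduler raises the probability, is studied in \cite{BKPZ25}. Two ideas below come from \cite{BPZ24} and are proved again here. One is to minimize the effect probability after the cause (Lemma~\ref{lem:stop}). The other is that the curvature of a quadratic makes it unnecessary to randomize between leaving and staying forever; a variant appears in the proof of Theorem~\ref{thm:memory}.

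The other techniques are classical. That one constraint calls for only one randomization is known for constrained MDPs, under recurrence assumptions \cite{BR85,Ros89} and with discounting \cite{FS96}. Lemma~\ref{lem:neighbors} is a version of this principle for reachability, obtained by the usual vanishing-discount argument. The passage between randomizing in a state and mixing deterministic schedulers is the splitting of \cite{FR12}; see \cite{MR25} for mixtures under general payoffs. Treating a product of two linear functions by making one factor a parameter is standard in multiplicative programming \cite{KYM91}. Our contribution is to combine these ideas into a short proof. None of the results cited in this subsection is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov decision processes}
An \emph{MDP} $\cM=(S,\Act,P,\init)$ has finite sets of states and actions, an initial state, and rational transition probabilities $P(s,\alpha,t)$, encoded in binary. The sum $\sum_t P(s,\alpha,t)$ is $1$ if $\alpha$ is \emph{enabled} in $s$ and $0$ otherwise. States without enabled actions are \emph{terminal}. A \emph{scheduler} assigns a distribution over the enabled actions to every finite path $s_0\alpha_0\dots s_n$ that ends in a non-terminal state. It is \emph{MR} (memoryless randomized) if this distribution depends only on $s_n$, and \emph{MD} if it is also deterministic. We write $\Prb^{\sched}_{\cM,s}$ for the induced measure on maximal paths from $s$ and omit $s$ if $s=\init$. The symbols $\Diamond$ and $\mathrm U$ denote ``eventually'' and ``until''.

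We use the following two facts.
\begin{description}
\item[(F1)] The minimal probabilities $\Prb^{\min}_{\cM,s}(\Diamond X)$ of reaching a set $X\subseteq S$ are rational and computable in polynomial time, and one MD-scheduler attains them for all $s$ simultaneously \cite{BK08,Put94}. In particular, reachability probabilities in Markov chains are computable in polynomial time.
\item[(F2)] If the non-negative solutions of $m$ linear equations form a nonempty bounded set, then every linear function attains its minimum on this set at a point with at most $m$ nonzero entries \cite{Sch86}.
\end{description}

\subsection{Global probability-raising causes}
Let $\Eff\subseteq S\setminus\{\init\}$ be a nonempty set of terminal states, and let $\Cause\subseteq S\setminus\Eff$ be nonempty.

\begin{defi}[GPR cause \cite{BPZ24}]
A scheduler $\sched$ \emph{refutes the GPR condition} if $\Prb^{\sched}_{\cM}(\Diamond\Cause)>0$ and
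\[
\Prb^{\sched}_{\cM}(\Diamond\Cause\wedge\Diamond\Eff)\;\le\;
\Prb^{\sched}_{\cM}(\Diamond\Cause)\cdot\Prb^{\sched}_{\cM}(\Diamond\Eff).
\]
The set $\Cause$ is a \emph{GPR cause} for $\Eff$ if both of the following hold:
\begin{description}
\item[(M)] $\Prb^{\max}_{\cM}((\neg\Cause)\Until c)>0$ for each $c\in\Cause$.
\item[(G)] No scheduler refutes the GPR condition.
\end{description}
\end{defi}

Put $w_c=\Prb^{\min}_{\cM,c}(\Diamond\Eff)$ for $c\in\Cause$. As in \cite{BPZ24}, the MDP $\cM_{[\Cause]}$ is obtained by replacing the actions of each $c\in\Cause$ with a single one. This action leads to a fixed effect state with probability $w_c$ and to a fresh terminal non-effect state otherwise.

\section{Checking the global probability-raising condition}

The following are the two theorems of \cite[Section~4.2]{BPZ24}. The last sentence of Theorem~\ref{thm:memory} is an addition.

\begin{thm}\label{thm:conp}
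The problem of deciding, for given $\cM$, $\Cause$ and $\Eff$, whether $\Cause$ is a GPR cause for $\Eff$ in $\cM$ belongs to $\coNP$.
\end{thm}

\begin{thm}\label{thm:memory}
Suppose that $\Cause$ satisfies \textup{(M)} but is not a GPR cause for $\Eff$. Then the GPR condition is refuted in $\cM_{[\Cause]}$ by an MR-scheduler, and in $\cM$ by a scheduler with two memory cells. The MR-scheduler can be chosen to randomize in at most one state, between two actions, with rational probabilities of polynomial length.
\end{thm}

Both follow from the three lemmas of Sections~\ref{sec:stop} and~\ref{sec:neighbors}.

\subsection{Stopping at the cause}\label{sec:stop}

\begin{nota}[Outcomes]
Let $\cN$ be $\cM$ with the states of $\Cause$ made terminal, and let $T=\Cause\cup\Eff$. The \emph{outcome} of a scheduler $\sched$ for $\cN$ is the vector
\[
z^{\sched}=\bigl(\Prb^{\sched}_{\cN}(\Diamond t)\bigr)_{t\in T}.
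\]
On $\mathbb R^T$ we consider the linear forms
\[
p(z)=\sum_{c\in\Cause}z_c,\qquad
\tp(z)=\sum_{c\in\Cause}w_c z_c,\qquad
\fn(z)=\sum_{t\in\Eff}z_t,\qquad
e=\tp+\fn,
\]
and the quadratic function $\gap=\tp-p\cdot e$. A vector $z$ is \emph{refuting} if $p(z)>0$ and $\gap(z)\le0$. \Ende
\end{nota}

A scheduler $\sched$ for $\cN$ is also one for $\cM_{[\Cause]}$, where cause states offer no choice. It extends to a scheduler $\widehat\sched$ for $\cM$ that switches, at the first visit to $\Cause$, to an MD-scheduler attaining all values $w_c$.

\begin{lem}[Criterion for (G)]\label{lem:stop}
Condition \textup{(G)} fails in $\cM$ if and only if some scheduler $\sched$ for $\cN$ has a refuting outcome. Every such $\sched$ refutes the GPR condition in $\cM_{[\Cause]}$, and $\widehat\sched$ refutes it in $\cM$.
\end{lem}

\begin{proof}
Under $\sched$ in $\cM_{[\Cause]}$ and under $\widehat\sched$ in $\cM$, the events $\Diamond\Cause$, $\Diamond\Cause\wedge\Diamond\Eff$ and $\Diamond\Eff$ have probabilities $p(z^\sched)$, $\tp(z^\sched)$ and $e(z^\sched)$. This proves ``if'' and the second sentence.

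Now let $\tsched$ refute the GPR condition in $\cM$. Evaluate $p$, $\tp$, $\fn$ and $\gap$ at the outcome of its restriction to $\cN$, and put $y=\Prb^{\tsched}_{\cM}(\Diamond\Cause\wedge\Diamond\Eff)$. Then $\Prb^{\tsched}_{\cM}(\Diamond\Cause)=p>0$ and, as effect states are terminal, $\Prb^{\tsched}_{\cM}(\Diamond\Eff)=y+\fn$. After entering $\Cause$ in $c$, the effect has probability at least $w_c$, so $\tp\le y$. Hence
\[
\gap=(1-p)\,\tp-p\,\fn\;\le\;(1-p)\,y-p\,\fn=y-p\,(y+\fn)\;\le\;0.\qedhere
\]
\end{proof}

\subsection{Two MD-schedulers suffice}\label{sec:neighbors}

We call two MD-schedulers \emph{neighbors} if they differ in at most one state.

\begin{lem}[One constraint, one extra action]\label{lem:neighbors}
Let $f,g$ be linear forms on $\mathbb R^T$ and let $\sched$ be any scheduler for $\cN$. There are neighbors $\sched_0,\sched_1$ and a point $z$ on the segment between their outcomes such that $f(z)=f(z^{\sched})$ and $g(z)\le g(z^{\sched})$.
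\end{lem}

\begin{proof}
Give each terminal state a dummy action whose transition probabilities are all $0$. A path that arrives in this state takes the action once and stops. Below, $(s,\alpha)$ ranges over the enabled and the dummy state-action pairs, and $P$ refers to $\cN$.

Fix $0<\eps<1$. Put $\iota(\init)=1+\eps$ and $\iota(s)=\eps$ for all other states. The discounted frequencies of a scheduler $\tsched$ are
\[
x^{\tsched}_{s,\alpha}=\sum_{u\in S}\iota(u)\sum_{n\ge0}(1-\eps)^n\,
\Prb^{\tsched}_{\cN,u}(s_n=s,\ \alpha_n=\alpha).
\]
Separating the term $n=0$ shows that $x^{\tsched}$ is a non-negative solution of
\begin{equation}\label{eq:flow}
\sum_{\alpha}x_{s,\alpha}=\iota(s)+(1-\eps)\sum_{(u,\beta)}x_{u,\beta}\,P(u,\beta,s)
\qquad(s\in S).
\end{equation}
For a vector $x$, let $\bar x\in\mathbb R^T$ consist of its entries at the dummy actions of the states in $T$. A terminal state is visited at most once, so $\bar x^{\tsched}\to z^{\tsched}$ as $\eps\to0$, by dominated convergence.

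Minimize $g(\bar x)$ over the non-negative solutions of \eqref{eq:flow} that satisfy $f(\bar x)=f(\bar x^{\sched})$. This set contains $x^{\sched}$. It is bounded, because adding up \eqref{eq:flow} gives $\eps\sum x_{s,\alpha}\le\sum\iota(s)$. By (F2) there is a minimizer $x$ with at most $|S|+1$ positive entries. Since $\iota>0$, every state accounts for at least one of them. Thus the support of $x$ consists of the pairs used by two neighbors $\sched_0,\sched_1$. We claim that
\begin{equation}\label{eq:mix}
x=(1-\lambda)\,x^{\sched_0}+\lambda\,x^{\sched_1}\qquad\text{for some }\lambda\in[0,1].
\end{equation}
Restricted to the pairs used by $\sched_0$, the system \eqref{eq:flow} has the matrix $I-(1-\eps)Q^{\top}$ with $Q$ substochastic. This matrix is invertible, so $x^{\sched_0}$ is the only solution supported on these pairs. This settles the case $\sched_0=\sched_1$. Otherwise let $\sched_0(s)=\alpha_0\ne\alpha_1=\sched_1(s)$, and note that $x^{\sched_i}_{s,\alpha_i}\ge\iota(s)>0$. Put $\lambda=x_{s,\alpha_1}/x^{\sched_1}_{s,\alpha_1}\ge0$. Then $x-\lambda x^{\sched_1}+\lambda x^{\sched_0}$ solves \eqref{eq:flow} and is supported on the pairs used by $\sched_0$, so it equals $x^{\sched_0}$. This is the equation in \eqref{eq:mix}, and its entry $(s,\alpha_0)$ shows $\lambda\le1$.

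For every $\eps$ we have found neighbors and a $\lambda\in[0,1]$ such that the vector \eqref{eq:mix} satisfies $f(\bar x)=f(\bar x^{\sched})$ and $g(\bar x)\le g(\bar x^{\sched})$. There are only finitely many MD-schedulers. So along some sequence $\eps\to0$ the neighbors are constant and $\lambda$ converges. Passing to the limit proves the lemma.
\end{proof}

For neighbors with outcomes $a$ and $b$ we write $z(\lambda)=(1-\lambda)a+\lambda b$ and
\begin{equation}\label{eq:quad}
q(\lambda)=\gap(z(\lambda))=A\lambda^2+B\lambda+C,
\qquad\text{where } A=-p(b-a)\cdot e(b-a).
\end{equation}

\begin{lem}[Three candidate points]\label{lem:three}
If some outcome is refuting, then there are neighbors for which one of the following holds:
\begin{enumerate}
\item[(a)] $z(0)$ or $z(1)$ is refuting.
\item[(b)] $A>0$, the number $\lambda^*=-B/(2A)$ lies in $(0,1)$, and $z(\lambda^*)$ is refuting.
\end{enumerate}
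\end{lem}

\begin{proof}
Let $z^{\sched}$ be refuting and put $p^*=p(z^{\sched})>0$. On the hyperplane $p=p^*$, the function $\gap$ agrees with the linear form $g=\tp-p^*e$. Lemma~\ref{lem:neighbors}, applied with this $g$ and $f=p$, therefore yields neighbors whose segment contains a refuting point.

Assume that (a) fails, so this point is interior. Along the segment, $p$ is affine, non-negative and not identically zero. It is thus positive in the whole interior and in at least one endpoint. An endpoint with $p>0$ has $\gap>0$, as it is not refuting. An endpoint with $p=0$ has $\tp=0$ and hence $\gap=0$. So $q(0)$ and $q(1)$ are non-negative and not both zero, whereas $q\le0$ somewhere in $(0,1)$. It follows that $q$ is not concave, that is, $A>0$, and that its minimum on $[0,1]$ is at most $0$ and is attained in the interior. The minimizer is $\lambda^*$, which gives (b).
\end{proof}

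\subsection{The complexity bound}

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
Condition (M) is a graph reachability test. To certify that (G) fails, guess neighbors $\sched_0,\sched_1$ for $\cN$. Compute the values $w_c$ and the two outcomes by (F1), and accept if (a) or (b) of Lemma~\ref{lem:three} holds. This is exact rational arithmetic and takes polynomial time.

If (G) fails, some guess is accepted, by Lemmas~\ref{lem:stop} and~\ref{lem:three}. Conversely, every $z(\lambda)$ with $\lambda\in[0,1]$ is the outcome of a scheduler. This scheduler follows the common choices of $\sched_0$ and $\sched_1$. On the first visit to the state where they differ, if any, it takes the action of $\sched_1$ with probability $\lambda$ and that of $\sched_0$ otherwise. On later visits it repeats the action taken then. By Lemma~\ref{lem:stop}, acceptance thus implies that (G) fails.
\end{proof}

\begin{exa}[The third point is needed]
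The following MDP is from \cite[Section~3.1]{BPZ24}. In $\init$, action $\alpha$ leads to an effect state. Action $\beta$ leads with probability $\frac12$ each to the only cause state $c$ and to a terminal non-effect state, and $w_c=\frac12$. The two MD-schedulers give $(p,\tp,e)=(0,0,1)$ and $(\frac12,\frac14,\frac14)$, and neither is refuting. Here $q(\lambda)=\frac38\lambda^2-\frac14\lambda$, so $\lambda^*=\frac13$ and $q(\lambda^*)=-\frac1{24}$. Hence $\{c\}$ is not a GPR cause. \Ende
\end{exa}

\subsection{Memory requirements}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
By Lemma~\ref{lem:stop}, it suffices to find an MR-scheduler $\sched$ for $\cN$ of the stated form with a refuting outcome. Indeed, $\widehat\sched$ then only has to remember whether $\Cause$ has been visited. Take the neighbors $\sched_0,\sched_1$ from Lemma~\ref{lem:three}. In case (a) one of them will do, so assume (b). Since $A>0$, they differ in some state $s$, where $\sched_i$ chooses $\alpha_i$.

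Consider schedulers that make the common choices outside $s$. Let $h$ be their probability to reach $s$, and let $r_t$ be their probability to reach $t\in T$ without visiting $s$. After taking $\alpha_i$ in $s$, let $d_i$ be the probability never to return to $s$, and let $v^i_t$ be the probability to reach $t$ without returning to $s$. Suppose an MR-scheduler chooses $\alpha_i$ in $s$ with probability $y_i$, where $y_0+y_1=1$. Summing the geometric series over the number of returns to $s$ shows that its outcome is
\begin{equation}\label{eq:renewal}
r+h\cdot\frac{y_0v^0+y_1v^1}{y_0d_0+y_1d_1}.
\end{equation}
If the denominator is $0$, a path that visits $s$ almost surely returns forever, and the outcome is $r$.

Suppose $d_i=0$ for some $i$. Then $z^{\sched_i}=r\le z^{\sched_{1-i}}$ componentwise. As $p$ and $e$ have non-negative coefficients, \eqref{eq:quad} gives $A\le0$, contrary to (b). So $d_0,d_1>0$ and $z^{\sched_i}=r+h\,v^i/d_i$. Choose
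\[
y_0:y_1\;=\;\frac{1-\lambda^*}{d_0}:\frac{\lambda^*}{d_1}.
\]
Then \eqref{eq:renewal} equals $(1-\lambda^*)z^{\sched_0}+\lambda^*z^{\sched_1}=z(\lambda^*)$, which is refuting. By (F1), the numbers $\lambda^*,d_0,d_1$, and hence $y_0,y_1$, are rationals of polynomial length.
\end{proof}

\section{Conclusion}

A violation of the GPR condition can always be found between two MD-schedulers of the stopped MDP that differ in at most one state. The $\coNP$ bound and the memory bound of \cite{BPZ24} both follow from this fact.

\subsection*{Future directions}
There can be exponentially many pairs of neighbors, and the proof gives no efficient way to find the right one. It does not decide whether checking GPR causes is possible in polynomial time or is $\coNP$-hard.

\end{document}
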